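\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Xh}{\mathcal{X}}
\newcommand{\KMW}{\mathbf{K}^{MW}}
\newcommand{\KM}{\mathbf{K}^{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\spec}{\mathrm{spec}\,}
\newcommand{\chr}{\mathrm{char}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}

\begin{document}
\title{Free presentations and the analytic Bass--Quillen problem}
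\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a smooth affinoid algebra over a complete non-archimedean field $K$. Kerz, Saito and Tamme asked whether there is a radius $\rho>0$ such that all projective $A\langle t\rangle$-modules of a given rank become extended from $A$ on the disc $|t|\le\rho$. They proved this in rank one. We prove it in all ranks, with a radius independent of the rank, unless $K$ has characteristic two and $[K:K^2]$ is infinite. Over those fields we prove it in odd rank, and in even rank with a radius depending on the determinant. The corresponding statement for $K_0$ follows over every $K$. The proof works with a free presentation of $A$ and needs no regular model.
\end{abstract}

\section*{Introduction}

The Bass--Quillen conjecture predicts that for a regular noetherian ring $A$ every finitely generated projective $A[t]$-module is extended from $A$. By the work of Lindel \cite{Li} and Popescu \cite{Po} this is true if $A$ contains a field. In rigid analytic geometry the polynomial ring is replaced by the ring $A\langle t\rangle$ of power series converging on the unit disc. L\"utkebohmert \cite{Lu} showed that projective modules over Tate algebras are free. However, Gerritzen \cite{Ge} found smooth affinoid curves for which not even $\Pic(A)\to\Pic(A\langle t\rangle)$ is surjective.

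Kerz, Saito and Tamme \cite{KST} proposed to repair the statement by shrinking the disc. Let $K$ be a field which is complete for a non-trivial non-archimedean absolute value and fix $\varpi\in K$ with $0<|\varpi|<1$. Write $\Vect_r$ for the set of isomorphism classes of projective modules of rank $r$. Their question is whether for every smooth affinoid $K$-algebra $A$ the map
\begin{equation}\label{eq:question}
\Vect_r(A)\longrightarrow \underset{t\mapsto\varpi t}{\text{``}\varprojlim\text{''}}\;\Vect_r(A\langle t\rangle)
\end{equation}
is an isomorphism of pro-sets. In other words, one asks for a single integer $N$ such that all these modules become extended over $A\langle t/\varpi^N\rangle$. They gave a positive answer for $r=1$. They also proved the analogue for $K_0$ when $K$ is discretely valued and $A$ has a regular model. By cancellation this covers the ranks $r>\dim A+1$ for such $A$. We know of no earlier general answer in the intermediate ranks, and of none for $K_0$ without a regular model.

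\begin{thmA}
Let $A$ be a smooth affinoid $K$-algebra.\\
a) Assume that $\chr K\neq2$, or that $\chr K=2$ and $[K:K^2]<\infty$. Then there is an integer $N$ such that for every finitely generated projective $A\langle t\rangle$-module $P$ we have
\[
P\otimes_{A\langle t\rangle}A\langle t/\varpi^N\rangle\;\cong\;(P/tP)\otimes_AA\langle t/\varpi^N\rangle\;.
\]
In particular \eqref{eq:question} is an isomorphism for every $r$.\\
b) Let $K$ be arbitrary. Then there is such an $N$ for all $P$ of odd rank. For each $L\in\Pic(A)$ there is also such an $N$ for all $P$ with $\det(P/tP)\equiv L$ modulo squares.
\end{thmA}

\begin{corB}
For every $K$ and every smooth affinoid $K$-algebra $A$, the map from $\Vect_r(A)$ to the ordinary limit $\varprojlim\Vect_r(A\langle t\rangle)$ is bijective. The analogue of \eqref{eq:question} for $K_0$ is an isomorphism of pro-groups.
\end{corB}

One case of the question is therefore not settled here. If $\chr K=2$, $[K:K^2]=\infty$ and $r$ is even, we do not show that $N$ can be chosen independently of the determinant.

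Our first step resembles a construction of Cuntz and Deninger \cite{CD}. They study Witt vectors of a ring by choosing a free presentation, where explicit formulas are available, and by completing along the kernel or passing back to the quotient. We use none of their results. We choose a presentation
\begin{equation}\label{eq:pres}
0\longrightarrow I\longrightarrow K\langle x_1,\ldots,x_m\rangle\longrightarrow A\longrightarrow0
\end{equation}
and complete the free algebra for the supremum norm on a thin tube around the zero set of $I$. The algebra $A$ is a retract of this completion. On the tube there are global coordinates, so the graph of a map is cut out by explicit equations.

With these equations the central computation takes a few lines. Let $Y\subset\B^n$ be the product of the tube with the unit disc, and let $T\subset Y$ be its product with a smaller disc. We want to compare the inclusion $g_1:T\to Y$ with the map $g_0$ which sets $t=0$. Their graphs in $Y\times T$ have equations $z-\eps e_1=0$ and $z=0$, where $z=(z_1,\ldots,z_n)$ and $\eps$ is the small coordinate on $T$. A cohomology class of positive degree on $Y$ is supported on some hypersurface. We construct an $(n-1)\times n$ matrix $U$ such that the relative curve $Uz=0$ meets this hypersurface in a finite $T$-scheme. The degrees of the entries of $U$ depend on the hypersurface, but \emph{their norms are bounded independently of it}. If $b$ is the vector of maximal minors of $U$, then
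\[
z-\lambda\eps b=0\;,\qquad\lambda\in\A^1\;,
\]
is an algebraic family of subschemes of the curve. It starts at the graph of $g_0$. Because of the bound on the norms it ends at the graph of $g_1$ as soon as $|\eps|$ is below a fixed constant. Taking traces we find that $g_0$ and $g_1$ induce the same map in cohomology. Obstruction theory then leads from cohomology to vector bundles.

Several ingredients come from elsewhere. Making a support finite inside a relative curve is the device of Quillen's proof of the Gersten conjecture \cite{Q}. The family above is a homotopy of framed correspondences in the sense of Voevodsky, see \cite{GP}, \cite{EHKSY}. Homotopies of this kind are used for rigidity and moving lemmas over local bases in \cite{AD} and \cite{DKO}. The obstruction theory for vector bundles is that of Morel \cite{Mo}, as developed in \cite{AF} and \cite{AHW}. To pass from stable to unstable coefficients we use a theorem of Bachmann \cite{Ba}. What we add is a homotopy which exists globally over an affinoid, on a disc that does not depend on the class, together with the control of twists by line bundles.

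Section \ref{sec:1} collects the facts from motivic homotopy theory that we need, and section \ref{sec:2} deals with presentations. The curve is constructed in section \ref{sec:3} and applied to cohomology in sections \ref{sec:4} and \ref{sec:5}. Theorem A is proved in section \ref{sec:6}.

\section{Preliminaries}\label{sec:1}

Let $k$ be the prime field of $K$, let $K^\circ$ be the valuation ring and $\tilde K$ the residue field. We identify an affinoid space with the spectrum of its algebra. Cohomology always means Nisnevich cohomology of schemes. Products of affinoid spaces are formed with completed tensor products, whereas $\A^n_T$, $\PP^n_T$ and $W\times\A^1$ have their algebraic meaning. We write $|f|$ for the supremum norm, and for a matrix we take the maximum over the entries.

Call a scheme \emph{admissible} if it is smooth, separated and of finite type over a regular noetherian $k$-algebra of finite dimension. By Popescu's theorem \cite{Po} it is a filtered limit of smooth $k$-schemes with affine transition maps. A sheaf on smooth $k$-schemes is evaluated on admissible schemes by passing to the colimit. Cohomology commutes with these limits.

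We recall some notions from \cite{Mo}. A \emph{strict sheaf} is a strictly $\A^1$-invariant Nisnevich sheaf of abelian groups on smooth $k$-schemes. Kernels, images and cokernels of maps of strict sheaves are strict. The contraction
\[
\Fh_{-1}(V)=\ker\big(\Fh(V\times\Gm)\to\Fh(V\times\{1\})\big)
\]
is an exact functor on strict sheaves. The group $\Gm$ acts on $\Fh_{-1}$ by
\begin{equation}\label{eq:action}
(\langle a\rangle s)(v)=s(av)-s(a)\;.
\end{equation}
For $q\ge1$ one has $\Fh_{-q}=\underline{\mathrm{Hom}}(\KMW_q,\Fh)$, where $\KMW_*$ is Milnor--Witt $K$-theory. In particular the actions on $\Fh_{-2}$ through its two variables coincide.

A \emph{homotopy module} $M$ is a sequence of strict sheaves $M_q$, $q\in\mathbb{Z}$, with isomorphisms $M_q\cong(M_{q+1})_{-1}$. It is a graded $\KMW_*$-module. The action \eqref{eq:action} on $M_q$ is multiplication by $\langle a\rangle=1+\eta[a]$, and squares act trivially. We call $M$ \emph{effective} if no proper submodule contains $M_0$.

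For a strict sheaf $\Fh$ with a $\Gm$-action and a line bundle $L$ we write $\Fh(L)$ for the twist of $\Fh$ by the torsor of generators of $L$. Homotopy modules are always twisted by means of \eqref{eq:action}.

A tuple $a=(a_1,\ldots,a_q)$ of functions on $W$ has a Thom class
\[
\theta(a)\in H^q_{V(a)}(W,\KMW_q)\;,
\]
which is pulled back from $\A^q$. We normalize it so that $\theta(a)$ is the boundary of $[a_1]\theta(a_2,\ldots,a_q)$.

\begin{proposition}\label{p:facts}
Let $W$ be admissible, $Z\subset W$ closed and $L$ a line bundle on $W$. Let $\Fh$ be a strict sheaf with $\Gm$-action and $M$ a homotopy module.\\
a) The groups $H^j_Z(W,\Fh(L))$ satisfy Nisnevich excision and do not change under pullback to $W\times\A^1$.\\
b) Assume that $Z=V(a_1,\ldots,a_q)$ is regular of codimension $q$. There is a $\KMW_*(W)$-linear isomorphism, natural in such pairs $(W,a)$,
\[
H^j(Z,M_l(L))\xrightarrow{\ \sim\ }H^{j+q}_Z(W,M_{l+q}(L))\;.
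\]
It sends $\xi|_Z$ to $\theta(a)\xi$ for $\xi\in H^j(W,M_l(L))$. If $G$ is a matrix which is invertible along $Z$, then $\theta(Ga)=\langle\det G\rangle\theta(a)$ near $Z$.\\
c) The groups $H^*_Z(W,\Fh(L))$ are computed by the Cousin complex. Its $j$-th term is the sum of the groups $H^j_x(W,\Fh(L))\cong\Fh_{-j}(\kappa(x))$ over the points $x\in Z$ of codimension $j$ in $W$. In particular $H^j(W,\Fh(L))=0$ for $j\ge3$ if $\Fh_{-3}=0$.
\end{proposition}

\begin{proof}
For smooth $k$-schemes these are homotopy invariance, purity and the Gersten resolution, see \cite[Ch.~5]{Mo}. They pass to the limit $W=\varprojlim W_i$. For b) and for the groups $H^*_x$ one uses the following observation. If functions on $W_i$ become part of a regular system of parameters at $x\in W$, then they are part of such a system at the image of $x$. Since $k$ is perfect, their zero scheme in $W_i$ is smooth there.
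\end{proof}

By b), a section of $\KMW_*$ defined near $x$ acts on $H^j_x(W,M_*(L))$ through its value at $x$. It commutes with the boundary maps to $x$, since it defines a map of sheaves.

Let $T$ be admissible, $L$ a line bundle on $T$ and $S\subset\A^n_T$ a closed subscheme which is finite over $T$. Then $S$ is closed in $\PP^n_T$ and misses the hyperplane at infinity. With coefficients in $M_{l+n}(L)$ we obtain a map
\[
H^{j+n}_S(\A^n_T)=H^{j+n}_S(\PP^n_T)\longrightarrow H^{j+n}(\PP^n_T,\PP^{n-1}_T)\;.
\]
For the zero section it is an isomorphism by homotopy invariance. Hence b) identifies its target, and we get the usual trace map
\begin{equation}\label{eq:trace}
\tr:H^{j+n}_S(\A^n_T,M_{l+n}(L))\longrightarrow H^j(T,M_l(L))\;.
\end{equation}
It is compatible with enlarging $S$. For $g\in\A^n(T)$ and a class $\alpha$ on $T$ we have $\tr(\theta(x-g)\alpha)=\alpha$. This holds by definition for $g=0$ and follows in general from the homotopy $\lambda g$.

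Finally we need to compare strict sheaves with homotopy modules. Let $\SH^{S^1}(k)(3)$ and $\SH(k)^{\mathrm{eff}}(3)$ be the localizing subcategories of $S^1$-spectra and of $\PP^1$-spectra generated by the objects $V_+\wedge\Gm^{\wedge3}$ with $V$ smooth. Give them the $t$-structures generated by these objects. The right adjoint $r_3$ of the inclusion $\SH^{S^1}(k)(3)\subset\SH^{S^1}(k)$ is $t$-exact \cite[\S6]{BY}. The infinite $\Gm$-loop functor $\omega^\infty$ maps $\SH(k)^{\mathrm{eff}}(3)$ to $\SH^{S^1}(k)(3)$ by \cite{Le}. Bachmann's theorem \cite{Ba} asserts that over a perfect field it induces an equivalence between the hearts.

\begin{cor}\label{c:cover}
For every strict sheaf $\Gh$ there are an effective homotopy module $M$ and a map $\varphi:M_0\to\Gh$ with the following properties.\\
a) The third contraction $\varphi_{-3}$ is an isomorphism.\\
b) A map from $M_0$ to a strict sheaf is zero if its contraction is zero.
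\end{cor}

\begin{proof}
Write $r_3\Gh=\omega^\infty E$ with $E$ in the heart of $\SH(k)^{\mathrm{eff}}(3)$. The spectrum $E$ is connective and effective. Let $M=\pi_0(E)_*$, so that $M_0=\pi_0(r_3\Gh)$, and let $\varphi$ be induced by the counit. The counit becomes an equivalence after taking three $\Gm$-loops, which gives a). A quotient of $M$ which vanishes in degree zero receives no non-zero map from the effective spectrum $E$. Hence $M$ is effective. In b) the image of the map has zero contraction, so it receives no non-zero map from $r_3\Gh$.
\end{proof}

\section{Free presentations}\label{sec:2}

In this section we reduce the problem to open subspaces of polydiscs and extend the trace to them. By a \emph{Weierstrass domain} we mean an affinoid subdomain of some unit polydisc given by finitely many inequalities $|f_i|\le1$. The $f_i$ may be taken to be polynomials, and the polynomials are dense in its algebra. The next lemma is a form of Kiehl's tubular neighbourhood theorem \cite{Ki}.

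\begin{lemma}\label{l:tube}
Let $A$ be smooth, with a presentation \eqref{eq:pres}, and let $f$ be a tuple of generators of $I$. For small $\rho\in|K^\times|$ the Weierstrass domain $X=\{|f|\le\rho\}\subset\B^m$ retracts onto $\spec A$.
\end{lemma}

\begin{proof}
By smoothness the map $d:I/I^2\to\bigoplus A\,dx_i$ has a left inverse $s$. Choose $v_i\in I$ lifting $-s(dx_i)$. Then $f+\sum_iv_i\,\partial f/\partial x_i$ has its entries in $I^2$. Put $\psi(x)=x+v(x)$. By Taylor's formula there is a constant $\gamma\ge1$ such that
\[
|v(x)|\le\gamma|f(x)|\quad\text{and}\quad|f(\psi(x))|\le\gamma|f(x)|^2\quad\text{whenever}\;\gamma|f(x)|\le1\;.
\]
If $\gamma\rho<1$, then $\psi$ maps $X$ to itself, and its iterates converge uniformly. The reduced affinoid algebra $\Oh(X)$ is complete for the supremum norm \cite[6.2.4]{BGR}. So the limit is a morphism $X\to\spec A$. It is the identity on $\spec A$, since this is true for $\psi$.
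\end{proof}

\begin{lemma}\label{l:exc}
Let $Y\subset\B^n$ be a Weierstrass domain, $T$ a smooth affinoid space and $W=Y\times T$. Let $S\subset W$ be a closed subscheme which is finite over $T$. Then the natural map $\iota:W\to\A^n_T$ embeds $S$ as a closed subscheme. For a line bundle $L$ on $T$ it induces isomorphisms
\[
H^j_S(\A^n_T,M_l(L))\xrightarrow{\ \sim\ }H^j_S(W,M_l(L))\;.
\]
\end{lemma}

\begin{proof}
The image of $\Oh(T)[x]$ in the finite $\Oh(T)$-module $\Oh(S)$ is a dense submodule. Submodules of finite modules are closed, so $S$ embeds into $\A^n_T$. The scheme $\iota^{-1}(\iota S)$ is the subdomain of $\iota S$ cut out by the inequalities defining $Y$. They hold on all of $S$, and hence $\iota^{-1}(\iota S)=S$.

The map $\iota$ is flat, because it induces isomorphisms on completed local rings at closed points. It follows that at every $x\in S$ it preserves the residue field and maps a regular system of parameters to a regular system of parameters. By Proposition \ref{p:facts} it induces an isomorphism of the Cousin complexes with support in $S$.
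\end{proof}

Thus the trace \eqref{eq:trace} is defined for classes on $W$ with support finite over $T$. Let $g:T\to Y$ be a morphism, and let $\xi$ be a class with coefficients in $M_l(L)$ on a Zariski neighbourhood of its graph. Proposition \ref{p:facts} b) gives $\theta(x-g)\xi=\theta(x-g)g^*\xi$, where $g^*$ denotes restriction to the graph. Therefore
\begin{equation}\label{eq:eval}
\tr(\theta(x-g)\,\xi)=g^*\xi\;.
\end{equation}

From now on we fix a Weierstrass domain $X\subset\B^{n-1}$ and set
\[
T_N=\spec\Oh(X)\langle t/\varpi^N\rangle\;.
\]
We view $X$ as the subspace $t=0$ of $T_N$. Line bundles on $X$ are pulled back to $T_N$ without change of notation.

\begin{definition}\label{d:const}
Let $\Fh$ be a strict sheaf with $\Gm$-action and $L$ a line bundle on $X$. We call $\Fh(L)$ \emph{$N$-constant in degree $j$} if every class in $H^j(T_0,\Fh(L))$ which vanishes on $X$ vanishes on $T_N$.
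\end{definition}

By rescaling $t$, the same then holds for all inclusions $T_{a+N}\subset T_a$.

\begin{lemma}\label{l:dev}
a) Let $\Fh'\to\Fh$ be an equivariant map such that $H^j(T_0,\Fh'(L))\to H^j(T_0,\Fh(L))$ is surjective. If $\Fh'(L)$ is $N$-constant in degree $j$, so is $\Fh(L)$.\\
b) Let $0\to\Fh'\to\Fh\to\Fh''\to0$ be exact and equivariant. If $\Fh'(L)$ is $N'$-constant and $\Fh''(L)$ is $N''$-constant in degree $j$, then $\Fh(L)$ is $(N'+N'')$-constant in degree $j$.
\end{lemma}

\begin{proof}
Let $\xi$ be a class for $\Fh(L)$ with $\xi|_X=0$. In a) it lifts to a class $\xi'$ for $\Fh'(L)$ on $T_0$, and in b) it does so on $T_{N''}$. Subtracting the pullback of $\xi'|_X$, we obtain a lift which vanishes on $X$. Now apply the assumption on $\Fh'$.
\end{proof}

\section{A relative curve with bounded equations}\label{sec:3}

In this section we construct the matrix $U$ of the introduction. Write $x_2,\ldots,x_n$ for the coordinates of $X$ and put $x_1=t$. Set
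\[
Y=T_0\subset\B^n\;,\qquad T=T_N\;,\qquad W=Y\times T\;.
\]
For the moment $N\ge0$ is arbitrary. On $W$ we denote the coordinates of the first factor by $x$ and those of the second by $y$. We put $\eps=y_1$, so that $|\eps|\le|\varpi|^N$. The maps $g_0,g_1:T\to Y$ are given by $g_0(y)=(0,y_2,\ldots,y_n)$ and $g_1(y)=y$. Their graphs $\Gamma_0$ and $\Gamma_1$ are the zero schemes of the column vectors
\[
z=x-g_0(y)\quad\text{and}\quad z'=x-y=z-\eps e_1\;.
\]

Let $\Phi=(\Phi_1,\ldots,\Phi_e)$ consist of $x_1,\ldots,x_n$ and of polynomials $f_i$ defining $X$. It is a closed immersion $Y\to\B^e$. Choose $0\ne c\in K^\circ$ such that all $c\Phi_l$ have coefficients in $K^\circ$. Then
\begin{equation}\label{eq:c}
c\,(\Phi_l(x)-\Phi_l(y))\in\sum_j(x_j-y_j)K^\circ[x,y]\;.
\end{equation}
The constant $c$ depends only on $X$.

For an $(n-1)\times n$ matrix $U$ let $b$ be its vector of signed maximal minors. Thus the determinant of the matrix obtained by putting a row $v$ on top of $U$ is $\sum v_jb_j$. We have $Ub=0$.

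\begin{proposition}\label{p:curve}
For every non-zero-divisor $\delta\in\Oh(Y)$ there is an $(n-1)\times n$ matrix $U$ over $\Oh(W)$ with the following properties, where $u=Uz$ and $C=V(u)\subset W$.\\
a) The scheme $S=C\cap V(\delta(x))$ is finite over $T$.\\
b) We have $b=e_1+Bz'$ for a matrix $B$ with entries in the ideal $(z')$, and
\[
|b|\le|c|^{-n}\;,\qquad|B|\le|c|^{-n}\;.
\]
\end{proposition}

\begin{proof}
For an affinoid algebra $R$ let $\tilde R$ be its reduction. Recall that $R\to R'$ is finite if and only if $\tilde R\to\tilde R'$ is finite \cite[6.3.5]{BGR}. The algebra $R=\Oh(Y)/\delta$ has dimension at most $n-1$. By Noether normalization the same is true for $\tilde R$. Let $J$ be the kernel of $\tilde K[\Phi_1,\ldots,\Phi_e]\to\tilde R$, where the $\Phi_l$ are now regarded as variables. The leading forms of the elements of $J$ define a subset of $\PP^{e-1}_{\tilde K}$ of dimension at most $n-2$. By homogeneous prime avoidance there are non-zero forms $\tilde P_2,\ldots,\tilde P_n$ of positive degree without a common zero on it. Lift them to forms $P_i$ over $K^\circ$. For $2\le i\le n$ put
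\[
p_i=P_i\big(\Phi(x)-\Phi(g_0(y))\big)\;,\quad p_i'=P_i\big(\Phi(x)-\Phi(y)\big)\;,\quad u_i=z_i+p_i\,p_i'^{\,2}\;.
\]
All differences occurring as arguments of $P_i$ have norm at most one. We apply \eqref{eq:c} to just one factor of each monomial. This gives
\[
p_i=\sum_jq_{ij}z_j\quad\text{and}\quad p_i'=\sum_jq'_{ij}z'_j\quad\text{with}\quad|q_{ij}|,|q'_{ij}|\le|c|^{-1}\;,
\]
whatever the degree of $P_i$ may be. Let $U$ be the matrix with entries $\delta_{ij}+p_i'^{\,2}q_{ij}$ for $2\le i\le n$ and $1\le j\le n$. Then $Uz=u$.

a) We may view $u_i$ as a polynomial in $\Phi$ with power bounded coefficients in $\Oh(T)$. Its reduction $\tilde u_i$ has leading form $\tilde P_i^3$. By the choice of these forms, the ring $\widetilde{\Oh(T)}[\Phi]/(J,\tilde u)$ is finite over $\widetilde{\Oh(T)}$. The surjection $\Oh(T)\langle\Phi\rangle\to\Oh(S)$ induces a finite map on reductions, which factors through this ring. Hence $\widetilde{\Oh(S)}$ is finite over $\widetilde{\Oh(T)}$, and $S$ is finite over $T$.

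b) Expanding the minors multilinearly in the rows and using $|p_i'|\le1$, we find $b=e_1+\sum_ip_i'^{\,2}v_i$ with vectors $v_i$ of norm at most $|c|^{1-n}$. Take for $B$ the matrix whose $j$-th column is $\sum_ip_i'q'_{ij}v_i$.
\end{proof}

The proposition gives the identities
\begin{equation}\label{eq:key}
z-\eps b=(1-\eps B)z'\quad\text{and}\quad u=U(z-\eps b)\;.
\end{equation}
In particular $C$ contains $\Gamma_1$ as well as $\Gamma_0$.

\section{Cohomology of homotopy modules}\label{sec:4}

We can now prove the cohomological version of Theorem A.

\begin{theorem}\label{t:stable}
a) For every line bundle $L$ on $X$ there is an integer $N$ such that $M_0(L)$ is $N$-constant in all degrees $j\ge1$, for all homotopy modules $M$.\\
b) If $\chr K\neq2$, then $N$ can be chosen independently of $L$.
\end{theorem}

The two parts have a common beginning. Consider the line bundle
\[
\Lambda=\mathrm{pr}_1^*L^{-1}\otimes\mathrm{pr}_2^*L
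\]
on $X\times X$, and choose a section $\sigma$ of $\Lambda$ which equals $1$ on the diagonal. We pull both back to $W$. Since $\Gamma_0$ and $\Gamma_1$ lie over the diagonal, we obtain classes
\[
[\Gamma_0]=\theta(z)\otimes\sigma\quad\text{and}\quad[\Gamma_1]=\theta(z')\otimes\sigma\;,\qquad[\Gamma_i]\in H^n_{\Gamma_i}(W,\KMW_n(\Lambda))\;.
\]
Let $\xi\in H^j(Y,M_0(L))$ with $j\ge1$. It vanishes at the generic points of $Y$. So it comes from a class $\tilde\xi$ with support in $V(\delta)$ for some non-zero-divisor $\delta$. We apply Proposition \ref{p:curve} to this $\delta$.

\begin{lemma}\label{l:crit}
Assume that for some open $W'\subset W$ containing $S\cup\Gamma_0\cup\Gamma_1$ we have
\begin{equation}\label{eq:equal}
[\Gamma_0]=[\Gamma_1]\quad\text{in}\quad H^n_{C\cap W'}(W',\KMW_n(\Lambda))\;.
\end{equation}
Then $g_0^*\xi=g_1^*\xi$. In particular $\xi$ vanishes on $T_N$ if it vanishes on $X$.
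\end{lemma}

\begin{proof}
Multiply \eqref{eq:equal} by the pullback of $\tilde\xi$. By excision this gives an equality in $H^{n+j}_S(W,M_n(\mathrm{pr}_2^*L))$. Since $S$ is finite over $T$ we can take traces. To compute the trace of $[\Gamma_i]\tilde\xi$, enlarge the support to $S\cup\Gamma_i$. There the class agrees with $[\Gamma_i]\xi$, whose trace is $g_i^*\xi$ by \eqref{eq:eval}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable} a)]
Choose a section $\tau$ of $\Lambda^{-1}$ on $X\times X$ which equals $1$ on the diagonal, and put
\[
w=1-(1-\sigma\tau)^2\;.
\]
Then $\sigma$ generates $\Lambda$ wherever $w\neq0$, and $1-w\in(z_2,\ldots,z_n)^2\subset(z')^2$. By Proposition \ref{p:curve} b) we can write $wb=e_1+B_1z'$, where $B_1$ has entries in $(z')$ and $|B_1|\le\gamma$. The constant $\gamma$ depends only on $X$ and $w$, and not on $N$, $M$ or $\xi$. Choose $N$ with $|\varpi|^N\gamma<1$.

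Let $Z\subset W\times\A^1$ be the zero scheme of $z-\lambda\eps wb$. Since $Ub=0$ we have $Z\subset C\times\A^1$. The function $w$ has no zero on $Z$: at such a point we would have $z=0$ and hence $w=1$. Therefore $\theta(z-\lambda\eps wb)\otimes\sigma$ defines a class with support in $Z$, and so a class in
\[
H^n_{C\times\A^1}(W\times\A^1,\KMW_n(\Lambda))\;.
\]
Its restrictions to $\lambda=0$ and $\lambda=1$ agree. The first is $[\Gamma_0]$. For the second we have $z-\eps wb=(1-\eps B_1)z'$. The matrix $1-\eps B_1$ is invertible on all of $W$ because $|\eps B_1|<1$, and it is the identity on $\Gamma_1$. So the second restriction is $[\Gamma_1]$ by Proposition \ref{p:facts} b). Now apply Lemma \ref{l:crit}.
\end{proof}

The dependence on $L$ came from the norm of $w$. For part b) we do without $w$ and use only that the zeros of $\sigma$ can be kept away from the diagonal.

\begin{lemma}\label{l:sigma}
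There is a number $0<\rho\le1$ such that for every $L$ the section $\sigma$ can be chosen without zeros on $\{|x-y|\le\rho\}\subset X\times X$.
\end{lemma}

\begin{proof}
For $\rho\le|c|$ in $|K^\times|$ this subdomain is the product of $X$ with a polydisc of radius $\rho$, by \eqref{eq:c}. We have $\Pic=H^1(-,\KM_1)$. Apply part a) of the theorem with trivial twist to one disc variable after the other. We obtain a $\rho$ such that every line bundle on $X\times X$ which is trivial on the diagonal is trivial on $\{|x-y|\le\rho\}$. This applies to $\Lambda$. The algebra $\Oh(X\times X)$ is dense in the algebra of the subdomain. Hence a generator of $\Lambda$ there can be approximated by a global section which is still a generator. Divide this section by its restriction to the diagonal, which is a unit of $\Oh(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable} b)]
Take $\rho$ and $\sigma$ from the lemma and choose $N$ with
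\begin{equation}\label{eq:N}
|\varpi|^N<|4|\,\rho\,|c|^n\;.
\end{equation}
Then $1-\eps B$ is invertible. We prove \eqref{eq:equal} in the Cousin complex.

On $\Gamma_1$ we have $b=e_1$, and on $\Gamma_0$ we have $b=e_1-\eps Be_1$. So $b_1$ is a unit along both graphs. Let $U_1$ be the matrix with first row $e_1$ followed by $U$. It has determinant $b_1$, and by \eqref{eq:key}
\begin{equation}\label{eq:local}
U_1z=(z_1,u)\;,\qquad U_1(1-\eps B)z'=(z_1-\eps b_1,u)\;.
\end{equation}
Hence $C$ is regular of codimension $n-1$ along $\Gamma_0\cup\Gamma_1$. An irreducible component of $C$ of smaller codimension has dimension greater than $n+1$. It cannot meet $V(\delta(x))$, since $\dim S\le\dim T=n$. Let $W'$ be the complement of all such components. It contains $S\cup\Gamma_0\cup\Gamma_1$, and $C\cap W'$ has pure codimension $n-1$.

Since $Uz=0$ on $C$, Cramer's rule gives $b_iz_j=b_jz_i$ on $C$. So there is a regular function $\mu$ on $C\setminus\Gamma_0$ with $b=\mu z$. Put $h=1-\eps\mu$. Then $hz=(1-\eps B)z'$, so $h$ is a unit on $C\setminus(\Gamma_0\cup\Gamma_1)$.

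On the affinoid space $C\cap V(\sigma)$ we have $|z|>\rho$ at every closed point. There $|\mu|\le|c|^{-n}\rho^{-1}$, and so $|\eps\mu|<|4|$ by \eqref{eq:N}. The binomial series shows that $h$ is a square in the algebra of $C\cap V(\sigma)$. Where $\eps$ vanishes we have $h=1$. For the section $s=\eps\sigma$ of $\Lambda$ we conclude:
\begin{equation}\label{eq:square}
\text{$h(x)$ is a square in $\kappa(x)$ if $x\in C\setminus(\Gamma_0\cup\Gamma_1)$ and $s(x)=0$.}
\end{equation}

For a generic point $\zeta$ of $C\cap W'$ let $s_\zeta=s$ if $s(\zeta)\ne0$. Otherwise let $s_\zeta$ be any generator of $\Lambda$ at $\zeta$. Consider the element
\[
\alpha=\sum_\zeta[h(\zeta)]\,\theta(u)_\zeta\otimes s_\zeta
\]
of degree $n-1$ in the Cousin complex of $\KMW_n(\Lambda)$. We compute its boundary at a point $x\in C\cap W'$ of codimension $n$.

First let $x\notin\Gamma_0\cup\Gamma_1$, and lift $h$ to a unit near $x$. If $s(x)\ne0$, then near $x$ we have $\alpha=[h]\theta(u)\otimes s$, which is a cocycle. If $s(x)=0$, choose a generator $s_0$ of $\Lambda$ near $x$. As $\langle s_\zeta/s_0\rangle=1+\eta[s_\zeta/s_0]$, we can write
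\[
\alpha=\big([h]\theta(u)+\eta[h]\alpha'\big)\otimes s_0
\]
near $x$, for some cochain $\alpha'$. The boundary at $x$ is $(\langle h(x)\rangle-1)\partial_x\alpha'\otimes s_0$. It vanishes by \eqref{eq:square}.

Otherwise $x$ is a generic point of $\Gamma_0$ or of $\Gamma_1$. Then $\eps(x)\neq0$, and $h=(z_1-\eps b_1)/z_1$ in the fraction field of the discrete valuation ring $\Oh_{C,x}$. On $\Gamma_1$ we have $z_1=\eps$, and $h$ is a uniformizer. Using \eqref{eq:local} we get
\[
\partial_x([h]\theta(u))=\theta(h,u)=\langle\eps\rangle\,\theta(z_1-\eps b_1,u)=\langle\eps\rangle\,\theta(z')\;.
\]
On $\Gamma_0$ the function $h^{-1}$ is a uniformizer. With the relation $[h]=-\langle-1\rangle[h^{-1}]$ and \eqref{eq:local} we get
\[
\partial_x([h]\theta(u))=-\langle-1\rangle\,\theta(h^{-1},u)=-\langle\eps b_1\rangle\,\theta(z_1,u)=-\langle\eps\rangle\,\theta(z)\;.
\]
Tensoring with $s=\eps\sigma$ cancels the factor $\langle\eps\rangle$ in both cases. Thus $\partial\alpha=[\Gamma_1]-[\Gamma_0]$, and Lemma \ref{l:crit} applies.
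\end{proof}

\section{The case of characteristic two}\label{sec:5}

In characteristic two a unit close to $1$ need not be a square. Instead we use that high powers of the fundamental ideal of the Witt ring vanish.

\begin{proposition}\label{p:two}
Assume that $\chr K=2$ and $[K:K^2]=2^m<\infty$. Put $\ell=n+m+1$, and let $N$ be as in Theorem \ref{t:stable} a) for the trivial line bundle. Then $M_0(L)$ is $\ell N$-constant in all degrees $j\ge1$, for all $L$ and all effective homotopy modules $M$.
\end{proposition}

\begin{proof}
Let $\eta^iM\subset M$ be the submodule with terms $\eta^iM_{q+i}$. The group $\Gm$ acts trivially on $\eta^iM/\eta^{i+1}M$, so twisting by $L$ has no effect on these quotients. By Lemma \ref{l:dev} b) it suffices to show that $(\eta^\ell M)_0$ vanishes on the small Nisnevich site of $T_0$. By Proposition \ref{p:facts} c) this can be checked at generic points. So we must show that $\eta^\ell M_\ell(F)=0$ when $F$ is a finite extension of the function field of a component of $T_0$.

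By Noether normalization every finite extension $F'$ of $F$ satisfies $[F':F'^2]=2^{n+m}$. By a theorem of Milnor \cite{Mi} the $\ell$-th power of the fundamental ideal of the Witt ring of $F'$ is therefore zero. This means that
\begin{equation}\label{eq:milnor}
\eta^\ell[v_1]\cdots[v_\ell]=\prod_i(\langle v_i\rangle-1)=0\quad\text{for all}\;v_1,\ldots,v_\ell\in F'^\times\;.
\end{equation}

Since $M$ is effective, it is a quotient of a sum of homotopy modules $\pi_0(\Sigma^\infty V_+)_*$ with $V$ smooth. The term of degree $\ell$ of such a module is a direct summand of $\pi_0(\Sigma^\infty(V\times\Gm^\ell)_+)_0$. The sections of the latter sheaf over a field are generated by framed correspondences to $V\times\Gm^\ell$. This is the theorem of Garkusha and Panin \cite{GP}, in the version for all perfect base fields given in \cite[\S3.5]{EHKSY}. It follows that $M_\ell(F)$ is generated by elements
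\[
\tr\big(\theta(a_1,\ldots,a_q)\,[v_1]\cdots[v_\ell]\,\xi\big)\;.
\]
Here the functions $a_i$, the units $v_i$ and the section $\xi$ of $M_0$ are defined on an \'etale neighbourhood of a finite set of closed points of $\A^q_F$, and this set is the zero set of the $a_i$. On cohomology with support in these points, $\eta^\ell[v_1]\cdots[v_\ell]$ acts through its values in the residue fields. These vanish by \eqref{eq:milnor}. Hence $\eta^\ell M_\ell(F)=0$.
\end{proof}

\section{Vector bundles}\label{sec:6}

In this section we deduce Theorem A. Fix a rank $r\ge1$ and let $\Xh$ be the motivic localization of $BGL_r$ over $k$. By \cite{AHW}, which extends a theorem of Morel, we have
\[
\pi_0(\Xh(\spec R))=\Vect_r(R)
\]
for smooth $k$-algebras $R$. Passing to the colimit, this holds for all affine admissible schemes.

We also use the following results of \cite[Ch.~6, 7]{Mo}. The space $\Xh$ is connected, and the determinant identifies its fundamental sheaf of groups with $\Gm$. For $j\ge2$ the homotopy sheaf $\pi_j=\pi_j(\Xh)$ is strict, and it carries an action of $\pi_1=\Gm$. The sheaf $\pi_2$ is $0$ for $r=1$, it is $\KMW_2$ for $r=2$, and it is $\KM_2$ for $r\ge3$.

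Let $L$ be a line bundle on $X$. We say that $N$ is \emph{sufficient for $L$} if the following sheaves are $N$-constant in all degrees $j\ge1$: the untwisted sheaves $M_0$ for all homotopy modules $M$, and the sheaves $M_0(L)$ for all effective ones.

\begin{proposition}\label{p:unstable}
If $N$ is sufficient for $L$, then $\pi_j(L)$ is $2N$-constant in degree $j$ for every $j\ge2$.
\end{proposition}

\begin{proof}
Write $\Fh=\pi_j$ and define
\[
\beta:\Fh\longrightarrow\Fh_{-1}\;,\qquad\beta(s)(v)=v\cdot s-s\;.
\]
Then $\beta(a\cdot s)=\langle a\rangle\beta(s)$ by \eqref{eq:action}. So we have an equivariant exact sequence
\[
0\longrightarrow\Fh'\longrightarrow\Fh\xrightarrow{\ \beta\ }\Fh''\longrightarrow0\;,
\]
where the action on $\Fh'=\ker\beta$ is trivial and the action on $\Fh''\subset\Fh_{-1}$ is given by \eqref{eq:action}. By Lemma \ref{l:dev} b) it suffices to show that $\Fh'$ and $\Fh''(L)$ are $N$-constant in degree $j$.

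Let $j=2$. Maps $\KMW_2\to\Fh_{-1}$ correspond to elements of $\Fh_{-3}(k)$. Hence $\beta$ is zero unless $r=2$, and for $r=2$ it is multiplication by an element of $\KMW_{-1}(k)$. In either case $\Fh'$ and $\Fh''$ are the degree zero terms of the kernel and the image of a map of homotopy modules. The image is a quotient of $\KMW_{*+2}$ and therefore effective. The assertion follows.

Let $j\ge3$ and choose $\varphi:M_0\to\Fh''$ as in Corollary \ref{c:cover}. We claim that $\varphi$ is equivariant. The defect is a map of strict sheaves
\[
M_0\longrightarrow(\Fh_{-1})_{-1}\;,\qquad s\longmapsto\big(a\mapsto\varphi(\langle a\rangle s)-\langle a\rangle\varphi(s)\big)\;.
\]
By Corollary \ref{c:cover} b) it is enough to check that its contraction vanishes. This says that $\varphi_{-1}:(M_1)_{-2}\to\Fh_{-2}$ is equivariant for the actions through the first contraction variable. These coincide with the actions through the second variable, which $\varphi_{-1}$ respects by functoriality. This proves the claim.

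The kernel and cokernel of $\varphi$ have vanishing third contraction. By Proposition \ref{p:facts} c) their twists have no cohomology in degrees $\ge3$. So $H^j(T_0,M_0(L))\to H^j(T_0,\Fh''(L))$ is surjective, and Lemma \ref{l:dev} a) applies. The same argument without twists works for $\Fh'$.
\end{proof}

\begin{theorem}\label{t:main}
Let $E$ be a vector bundle of rank $r$ on $T_0$, and let $N$ be sufficient for $L=\det(E|_X)$. Then the restriction of $E$ to $T_{(2n-1)N}$ is isomorphic to the pullback of $E|_X$.
\end{theorem}

\begin{proof}
Let $\Xh_j$ be the Postnikov truncations of $\Xh$. On the small Nisnevich site of an admissible scheme, $\Xh$ is a sheaf of spaces, since Nisnevich excision is preserved by filtered colimits. The $\Xh_j$ restrict to its Postnikov truncations, as one sees on stalks.

View $E$ as a point of $\Xh(T_0)$ and let $E'$ be the pullback of $E|_X$. We show by induction on $j\ge1$ that $E$ and $E'$ lie in the same component of $\Xh_j(T_{(2j-1)N})$. For $j=1$ the set of components is $\Pic=H^1(-,\KM_1)$, and the assertion holds because $N$ is sufficient.

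Let $j\ge2$ and $T=T_{(2j-3)N}$. Choose a path $H$ from $E$ to $E'$ in $\Xh_{j-1}(T)$. Its restriction to $X$ is a loop at $E|_X$, whose pullback to $T$ is a loop at $E'$. Composing $H$ with the inverse of this loop, we may assume that $H|_X$ is homotopic to the constant loop.

The fibre of $\Xh_j\to\Xh_{j-1}$ over $E'$ is a sheaf of spaces on $T$, pointed by $E'$. It is the Eilenberg--MacLane sheaf $K(\pi_j(L),j)$. The pair $(E,H)$ is a section of it and so defines a class
\[
\xi\in H^j(T,\pi_j(L))\;.
\]
By the choice of $H$ we have $\xi|_X=0$. By Proposition \ref{p:unstable} the class $\xi$ vanishes on $T_{(2j-1)N}$. There $E$ and $E'$ lie in the same component of $\Xh_j$, which completes the induction.

The schemes $T_a$ are noetherian of dimension $n$, so their Nisnevich sites have homotopy dimension at most $n$. The fibres of $\Xh\to\Xh_n$ are $n$-connected. Hence $\pi_0\Xh(T_a)\to\pi_0\Xh_n(T_a)$ is injective, and the case $j=n$ gives the theorem.
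\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $\spec A$ is connected, so that every $P$ has constant rank. By Lemma \ref{l:tube} there are a Weierstrass domain $X$ and maps $A\to\Oh(X)\to A$ whose composition is the identity. If $P\otimes_{A\langle t\rangle}\Oh(X)\langle t\rangle$ becomes extended on a smaller disc, then so does $P$, by base change along the second map. In view of Theorem \ref{t:main} it remains to find sufficient integers.

Under the assumptions of a), one integer is sufficient for all line bundles on $X$, by Theorem \ref{t:stable} b) or by Proposition \ref{p:two}. For arbitrary $K$, Theorem \ref{t:stable} a) gives an integer which is sufficient for a given $L$. It is then sufficient for every $L\otimes L_1^{\otimes2}$, because squares act trivially on homotopy modules.

Finally let $P$ have odd rank $r$ and put $L=\det(P/tP)$. The determinant of $P\otimes_AL$ at $t=0$ is the square $L^{\otimes(r+1)}$. So $P\otimes_AL$, and with it $P$, becomes extended on the disc which works for the trivial determinant.
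\end{proof}

\begin{proof}[Proof of Corollary B]
Both maps have left inverses given by $t=0$. In a compatible sequence of modules all members have the same restriction to $t=0$, hence the same determinant there. By Theorem A b) they are all extended. The group $K_0(A\langle t\rangle)$ is generated by modules of odd rank, so the second assertion follows from Theorem A b) as well.
\end{proof}

We end with a reformulation in which no disc appears. It says that pulling back vector bundles is locally constant in the map, uniformly in the bundle and in the source.

\begin{cor}
Let $K$ be as in Theorem A a), and let $A$ be smooth with a presentation \eqref{eq:pres}. There is a $\rho>0$ with the following property. Let $R$ be any affinoid $K$-algebra and let $g,g':A\to R$ be homomorphisms with $|g(x_i)-g'(x_i)|\le\rho$ for all $i$. Then $P\otimes_{A,g}R\cong P\otimes_{A,g'}R$ for all finitely generated projective $A$-modules $P$.
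\end{cor}

\begin{proof}
Let $q$ be the retraction of Lemma \ref{l:tube}. The map $(x,v)\mapsto q(x+v)$ is defined on the product of $\spec A$ with a small polydisc. Apply Theorem A to the variables $v_1,\ldots,v_m$ in turn. We obtain a radius $\rho$, independent of $P$, such that on $|v|\le\rho$ the pullback of $P$ along this map is isomorphic to its pullback along the projection. Now substitute $x=g(x)$ and $v=g'(x)-g(x)$.
\end{proof}

\end{document}
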